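\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round,comma,authoryear]{natbib}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{High-dimensional mixing times of the Zig-Zag sampler\\ from a cold start}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scaling limits for the standard normal distribution, computed in stationarity, suggest that the Zig-Zag sampler needs time $O(1)$ and $O(d)$ velocity switches to produce a sample in dimension $d$. In this paper the question is studied for correlated targets and for initial states far from equilibrium, where the best available bound on the mixing time is of order $d^{1/2}$. For every smooth strongly log-concave target with condition number $\kappa$, we show that the Zig-Zag process with refreshment, reflected at the faces of a cube which carries almost all of the mass, mixes from any point of the cube in time $O(\kappa\log^{3/2}(\kappa d))$. If only the mode is known, a random rotation gives a sample after $O(\kappa d\log^2(\kappa d))$ switches. For Markov random fields on lattices the same orders in $d$ hold without the cube. In general the cube cannot be removed: on a nearly isotropic Gaussian field indexed by a tree of bounded degree, the usual sampler needs a time polynomial in $d$, even from a point with bounded coordinates. The upper bounds rest on a dimension-free entropy inequality, a version of which holds without convexity.
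\end{abstract}

\section{Introduction}

The Zig-Zag sampler \citep{BFR} and the Bouncy Particle Sampler \citep{BVD} are the best known Monte Carlo methods built on piecewise deterministic Markov processes (PDMPs). Their cost in high dimension was analysed by \citet{BKR}. For the standard normal distribution in $\RR^d$, and for processes started in stationarity, they found that the Zig-Zag sampler decorrelates in time $O(1)$, during which it switches velocity $O(d)$ times. When a switch costs $O(1)$, as it does for targets with sparse conditional independence structure, this is better by a factor $d$ than their result for the Bouncy Particle Sampler. They left open what happens for correlated targets, and what happens when the process is not started in equilibrium. A practitioner faces both difficulties at once.

Hypocoercivity gives dimension-free convergence rates in $L^2$ for correlated targets \citep{ADNR,LW}. However, the $L^2$ distance from a cold start is exponentially large in $d$, so these rates only bound the mixing time by $O(d)$. For diffusions this loss is avoided by working with the relative entropy. For the Zig-Zag process, \citet{MW} showed that exponential decay of the entropy fails, even for the standard normal distribution. The best known bound on the mixing time from a cold start is of order $d^{1/2}$ up to logarithms \citep{LLrenyi}.

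The purpose of this paper is to determine when the cost predicted by the scaling limit is attained from a cold start. We show that, for well-conditioned targets, the only obstacle is a long excursion of individual coordinates. Such excursions do not occur on lattices, they do occur on trees, and for a general target they can be prevented by reflecting walls.

\subsection{The Zig-Zag process}

The target distribution is $\pi(\dif\xi)\propto\exp(-\Psi(\xi))\,\dif\xi$ on $\RR^d$. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $\|\cdot\|_\infty$ for the maximum norm. Our main assumption is that $\Psi\in C^2(\RR^d)$ and
\begin{equation}\label{eq:A}
\kappa^{-1}I_d\preceq\nabla^2\Psi(\xi)\preceq I_d\qquad(\xi\in\RR^d)
\end{equation}
for some $\kappa\ge1$. Any strongly convex $C^2$ potential with bounded Hessian takes this form when space and time are rescaled by a common factor.

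\subsubsection{Free sampler}
The state is $x=(\xi,v)\in\RR^d\times\{-1,+1\}^d$, and $F_ix$ denotes the state obtained by changing the sign of $v_i$. The process $x_t=(\xi_t,v_t)$ satisfies $\dif\xi_t=v_t\,\dif t$ and jumps from $x$ to $F_ix$ at rate
\[
\lambda_i(x)=(v_i\partial_i\Psi(\xi))^++\rho\qquad(i=1,\ldots,d).
\]
Such a jump is called a \emph{switch}, and $\rho\ge0$ is the refreshment rate of each coordinate. We call this the \emph{free} sampler and denote its transition kernel by $P_t$.

\subsubsection{Confined sampler}
Let $B=[-R,R]^d$. The \emph{confined} sampler follows the same dynamics in $B$, and in addition $v_i$ changes sign whenever $\xi_i$ reaches $\pm R$. We call the latter event a \emph{reflection}. This is the Zig-Zag sampler on a restricted domain, as in \citet{Restricted}. Its transition kernel is denoted by $P^B_t$. A reflection involves one coordinate and needs no evaluation of $\Psi$.

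\subsection{Finite dimensional properties}

Let $\pi_B$ be $\pi$ conditioned on $B$, and let $\Pi$ and $\Pi_B$ be the products of $\pi$ and $\pi_B$ with the uniform distribution on $\{-1,+1\}^d$. Away from the walls both processes have the generator
\[
Lh(x)=\langle v,\nabla_\xi h(x)\rangle+\sum_{i=1}^d\lambda_i(x)\big(h(F_ix)-h(x)\big).
\]
The free sampler leaves $\Pi$ invariant \citep{BFR}, and the confined sampler leaves $\Pi_B$ invariant (Lemma~\ref{lem:reversal}). We use the relative entropy $H(\mu|\nu)=\int\log(\dif\mu/\dif\nu)\,\dif\mu$ and the distance $\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$. Both are non-increasing in time when $\nu$ is the invariant distribution. The mixing time of the free sampler is
\[
t_{\rm mix}(x,\varepsilon)=\inf\{t\ge0:\|P_t(x,\cdot)-\Pi\|_\TV\le\varepsilon\}.
\]

\subsection{Summary of the main results}

Table~\ref{tab:main} collects the dependence on the dimension when $\kappa$, $\rho>0$ and the accuracy are fixed.

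\begin{table}[ht!]
\begin{center}
\begin{tabular}{l l l l l}
Sampler & Target & Mixing time & $\sharp$ switches & Reference\\
\hline
Confined & any target satisfying \eqref{eq:A} & $O(\log^{3/2}d)$ & $O(d\log^2d)$ & Cor.~\ref{cor:main}, \ref{cor:cost}\\
Free & any such field on a lattice & $O(\log^{3/2}d)$ & $O(d\log^2d)$ & Thm.~\ref{thm:lattice}\\
Free & a Gaussian field on a tree & $\Omega(d^{\alpha})$, $\alpha>0$ & $\Omega(d^{1+\alpha})$ & Thm.~\ref{thm:tree}\\
Free & a non-Gaussian target & $\Omega(d^{1/2})$ & $\Omega(d^{3/2})$ & Prop.~\ref{prop:mode}
\end{tabular}
\caption{Cost of one sample when each coordinate starts within $O(1)$ of the mode. In the first row the axes are rotated at random if necessary.}
\label{tab:main}
\end{center}
\end{table}

The first two rows show that the orders found by \citet{BKR} remain correct, up to logarithms, without independence, Gaussianity or stationarity. The third row shows that sparsity and good conditioning are not enough for the free sampler. In the first row the dependence on $\kappa$ is linear up to logarithms, and this cannot be improved (Proposition~\ref{prop:kappa}).

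All our upper bounds require $\rho>0$, although $\rho$ may be as small as $1/\kappa$ in the first row. The lower bounds on the mixing time in the last two rows also hold for $\rho=0$.

\section{High-dimensional properties}

\subsection{Mixing of the confined sampler}

The proofs for this section are given in Appendices~\ref{app:entropy} and~\ref{app:confined}. The first result is the entropy inequality from which the mixing bounds follow.

\begin{thm}\label{thm:entropy}
Assume \eqref{eq:A}. For $R,\rho>0$ and $G\ge0$, set
\[
\tau=\rho^{-1}+\kappa(G+\rho)+R\sqrt\kappa,\qquad
\eta=\sum_{i=1}^d\int(|\partial_i\Psi|-G)^+\,\dif\pi_B .
\]
Then for every initial distribution $\mu$ and every $t\ge0$,
\[
H(\mu P^B_t|\Pi_B)\le2e^{-t/(41\tau)}H(\mu|\Pi_B)+R\eta .
\]
\end{thm}

The time scale $\tau$ does not involve $d$. The remainder $\eta$ is an expectation under the target and does not depend on $\mu$. If $\pi(B)\ge1/2$ then $\eta\le6de^{-G^2/2}$, so that $G$ of order $\sqrt{\log d}$ suffices. This gives a bound which is uniform in the initial state.

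\begin{thm}\label{thm:tv}
Assume \eqref{eq:A}. Let $\rho\in(0,1]$, $\varepsilon\in(0,1/4]$, $R\ge1$ and $\pi(B)\ge1/2$, and put $\ell=\log(\kappa dR/(\rho\varepsilon))$. There is a universal constant $C$ such that
\[
\sup_x\|P^B_t(x,\cdot)-\Pi_B\|_\TV\le\varepsilon
\quad\text{for all}\quad
t\ge T_R(\varepsilon):=C\big(\rho^{-1}+\kappa\sqrt\ell+R\sqrt\kappa\big)\ell .
\]
\end{thm}

We now choose the cube so that $\pi_B$ is close to $\pi$. Let $m$ be the mean of $\pi$.

\begin{cor}\label{cor:main}
Assume \eqref{eq:A}. Let $\rho\in[\kappa^{-1},1]$, $\varepsilon\in(0,1/4]$ and $R=\sqrt{8\kappa\log(2d/\varepsilon)}$, and suppose that
\begin{equation}\label{eq:centre}
\|m\|_\infty\le R/2 .
\end{equation}
There is a universal constant $C$ such that
\[
\sup_x\|P^B_t(x,\cdot)-\Pi\|_\TV\le2\varepsilon
\quad\text{for all}\quad t\ge T_*:=C\kappa\log^{3/2}(\kappa d/\varepsilon).
\]
\end{cor}

The walls may be removed at time $T_*$, since the free dynamics cannot increase the distance to $\Pi$. They are therefore needed only during the burn-in.

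Condition \eqref{eq:centre} says that the cube is roughly centred. For a symmetric target it holds when the origin is the mode. The next result shows that knowledge of the mode is sufficient for every target, and it counts the events.

\begin{cor}\label{cor:cost}
Assume \eqref{eq:A} and $\nabla\Psi(0)=0$, and let $\rho,\varepsilon,R,T_*$ be as in Corollary~\ref{cor:main}.
\begin{itemize}
\item[(i)] If $O$ is a uniformly distributed orthogonal matrix, then the target with potential $\xi\mapsto\Psi(O^\top\xi)$ satisfies \eqref{eq:centre} with probability at least $1-\varepsilon$.
\item[(ii)] If $\xi_0$ is uniform on $[-1,1]^d$ and $v_0$ is uniform and independent of $\xi_0$, then the expected number of switches and reflections up to time $T_*$ is $O(\kappa d\log^2(\kappa d/\varepsilon))$. The path can be simulated exactly with $O(\kappa d^{5/4}\log^2(\kappa d/\varepsilon))$ evaluations of partial derivatives on average.
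\end{itemize}
\end{cor}

The factor $\kappa$ in $T_*$ is necessary up to logarithms.

\begin{prop}\label{prop:kappa}
There is a universal $c>0$ with the following property. For all $\kappa\ge1$ and $d\ge2$ there is a centred Gaussian target satisfying \eqref{eq:A} such that $\sup_x\|P_t^B(x,\cdot)-\Pi_B\|_\TV\ge c$ whenever $\pi(B)\ge1/2$, $\rho\in[\kappa^{-1},1]$ and $t\le c\kappa/\log(2\kappa)$.
\end{prop}

\begin{remark}[Proof strategy]
The entropy is dissipated only through the velocity. To reach the position we follow \citet{Lu} and test the dynamics against $\langle v,w(\xi)\rangle$, where $w$ is the displacement of the optimal transport map to the target. This is a nonlinear version of the angular momentum of \citet{BKR}. The cube keeps $\|w\|_\infty$ below $2R$, which allows the switching term to be absorbed by the convexity of $\Psi$, and the reflections contribute with a favourable sign. The Gaussian integral used by \citet{Lu} has no direct analogue for discrete velocities, and we replace it by a determinant inequality on $\{-1,+1\}^d$ (Lemma~\ref{lem:velocity}). Finally, we never differentiate the transport map in time. We transport a time average of the law, and recover a bound at a fixed time by applying the result to many independent copies of the process (Lemma~\ref{lem:tensor}).
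\end{remark}

\subsection{Mixing of the free sampler}

The proofs for this section are given in Appendix~\ref{app:free}. Let $\sigma_R=\inf\{t\ge0:\|\xi_t\|_\infty\ge R\}$. The free and confined samplers can be coupled to agree until $\sigma_R$, and $\|\Pi_B-\Pi\|_\TV=\pi(B^c)$. Under the assumptions of Theorem~\ref{thm:tv} we therefore have
\begin{equation}\label{eq:free}
\|P_t(x,\cdot)-\Pi\|_\TV\le\varepsilon+\pi(B^c)+\PP_x\big(\sigma_R\le T_R(\varepsilon)\big)\qquad(t\ge T_R(\varepsilon)).
\end{equation}
Thus the free sampler mixes quickly unless some coordinate travels far.

We say that $\pi$ is a \emph{Markov random field} on a graph with vertices $1,\ldots,d$ if $\partial_j\partial_k\Psi\equiv0$ whenever the graph distance satisfies $\dist(j,k)>1$. The graph has \emph{growth at most $g$} if every ball of radius $r=0,1,2,\ldots$ contains at most $g(r)$ vertices. Finite-range models on $\mathbb Z^D$ have polynomial growth.

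\begin{thm}\label{thm:lattice}
Assume \eqref{eq:A}, $\nabla\Psi(0)=0$ and $\rho\in(0,1]$. Suppose that $\pi$ is a Markov random field on a graph of growth at most $g$, where $r^{-1}\log g(r)\to0$ as $r\to\infty$. There is a constant $C$, depending only on $\kappa$, $\rho$ and $g$, such that for all $x=(\xi,v)$ and $\varepsilon\in(0,1/4]$,
\[
\|\xi\|_\infty-C\le t_{\rm mix}(x,\varepsilon)\le C\big(\|\xi\|_\infty+\sqrt\ell\big)\ell,
\qquad \ell=\log\frac{d(1+\|\xi\|_\infty)}{\varepsilon}.
\]
Starting from the mode, Poisson thinning gives a sample within total variation distance $\varepsilon$ of $\pi$ after at most $Cd\log^2(d/\varepsilon)$ evaluations of partial derivatives on average. Each evaluation involves at most $g(1)$ coordinates.
\end{thm}

This determines the mixing time from every initial state up to logarithmic factors. The condition of subexponential growth cannot be replaced by bounded degree.

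\begin{thm}\label{thm:tree}
Let $\delta\in(0,1/2]$, let $N\ge(24/\delta)^2$ be an integer and let $\alpha=\log(5/4)/\log N$. On the complete $N$-ary tree of height $K\ge1$, with $d$ vertices, consider
\[
\Psi(\xi)=\frac{\|\xi\|^2}2-\frac{12}N\sum_{\{j,k\}\ \mathrm{edge}}\xi_j\xi_k .
\]
Then $\|\nabla^2\Psi-I_d\|\le\delta$. For every $\rho\in[0,1]$, the free sampler started from $x=(\xi,v)$ with $\xi=(30,\ldots,30)$ and $v=(1,\ldots,1)$ satisfies
\[
\|P_t(x,\cdot)-\Pi\|_\TV\ge0.9\qquad(0\le t\le d^\alpha).
\]
\end{thm}

The reason is that the speed of a coordinate does not depend on the size of the force acting on it. While the vertices of one level are far out, they push their parents outwards at full speed. The parents then need longer to return, and the length of the excursion grows geometrically with the level. By Corollary~\ref{cor:main}, the confined sampler mixes in time $O(\log^{3/2}d)$ on the same target and from the same state.

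For general targets, even a start at the mode can be slow, because the mode may differ from the mean by order $\sqrt d$ in one coordinate.

\begin{prop}\label{prop:mode}
For every $\delta\in(0,1/2]$ there are $c>0$ and potentials $\Psi$ on $\RR^d$, $d\ge2$, with $\|\nabla^2\Psi-I_d\|\le\delta$ and $\nabla\Psi(0)=0$, such that $\|P_{c\sqrt d}((0,v),\cdot)-\Pi\|_\TV\to1$ as $d\to\infty$, uniformly in $v$ and $\rho\ge0$.
\end{prop}

\subsection{Targets without convexity}

When the partial derivatives are bounded, convexity can be replaced by a logarithmic Sobolev inequality, and the remainder in Theorem~\ref{thm:entropy} disappears. The proof is in Appendix~\ref{app:lsi}.

\begin{thm}\label{thm:lsi}
Let $\Psi\in C^2(\RR^d)$ satisfy $\nabla^2\Psi\succeq-I_d$ and $\|\nabla\Psi\|_\infty\le G$ on $B$. Suppose that, for some $\kappa\ge1$, the logarithmic Sobolev inequality
\begin{equation}\label{eq:lsi}
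H(q|\pi_B)\le\frac\kappa2\int\Big\|\nabla\log\frac{\dif q}{\dif\pi_B}\Big\|^2\dif q
\end{equation}
holds on $B$. Let $\rho>0$ and $\tau=\kappa(\rho^{-1}+\rho+G)$. Then for all $\mu$ and $t\ge0$,
\[
H(\mu P^B_t|\Pi_B)\le2e^{-t/(600\tau)}H(\mu|\Pi_B).
\]
\end{thm}

Together with Lemma~\ref{lem:start}, this gives mixing in time $O(\log(d/\varepsilon))$ from every initial state when $\kappa,G,\rho$ and $R$ are fixed.

\section{Discussion}

The closest earlier result is that of \citet{LLrenyi}, who treat the variant of the free sampler with Gaussian velocities and simultaneous refreshment. Under \eqref{eq:A}, from a Gaussian cold start and up to logarithms, they obtain a mixing time $\sqrt{\kappa d}+\kappa$ and a cost of $\kappa^{1/2}d^{7/4}+\kappa d^{5/4}$ partial derivatives. They also show that this time is optimal over all initial laws with the same R\'enyi divergence. Corollaries~\ref{cor:main} and~\ref{cor:cost} remove the first term from both bounds for the confined sampler, where derivatives are taken along the rotated axes if a rotation is used. There is no conflict with their lower bound, or with the obstruction of \citet{MW}, since both use initial laws which place mass far outside our cube. The transient phase of PDMPs has also been studied through fluid limits by \citet{ABKR}.

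The use of optimal transport for entropy decay of kinetic equations is taken from \citet{Lu} and \citet{LiLu}, who consider the underdamped Langevin diffusion. It was adapted to randomised Hamiltonian Monte Carlo by \citet{MW}, and to the Bouncy Particle Sampler by \citet{LLbps}. The latter estimate also has an additive remainder, but its rate depends on $d$ and on a bound for the initial density. Averaging over a time window is the basis of the $L^2$ approach of \citet{LW}. The number of switches in Corollary~\ref{cor:cost} agrees, up to a logarithm, with the number of updates of the random scan Gibbs sampler found by \citet{ALZ}. We do not claim an advantage over that method.

Two questions remain open. Our argument uses the refreshment in Lemma~\ref{lem:velocity}, and we do not know whether the upper bounds hold for $\rho=0$. Also, for targets with dense Hessian, thinning loses a factor $d^{1/4}$ relative to the number of switches, and we do not know whether this loss is necessary.

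\appendix

\section{The decay of the entropy}\label{app:entropy}

Throughout this appendix $\Psi\in C^2(\RR^d)$, $\rho>0$, and the process is the confined sampler on $E=B\times\{-1,+1\}^d$. The rates are then bounded. We fix $\mu$ with $H(\mu|\Pi_B)<\infty$, since otherwise there is nothing to prove, and write $\mu_t=\mu P_t^B$ and $H_t=H(\mu_t|\Pi_B)$. We repeatedly use the entropy inequality $\nu(h)\le H(\nu|\nu')+\log\nu'(e^h)$, where $\nu(h)=\int h\,\dif\nu$.

\subsection{Some preliminary results}

\begin{lem}\label{lem:reversal}
Let $\PP$ be the law of $(x_t)_{0\le t\le T}$ when $x_0\sim\Pi_B$. Under $\PP$, the reversed path $(\xi_{T-t},-v_{(T-t)-})_{0\le t\le T}$ also has law $\PP$. In particular $\Pi_B$ is invariant.
\end{lem}

\begin{proof}
First take $\Psi=0$ and $\rho=1$, and call the law $\PP^0$. The coordinates are independent. Each is obtained by folding onto $[-R,R]$ a stationary unit speed motion on a circle of length $4R$ which changes direction at the times of a Poisson process. Hence $\PP^0$ has the stated symmetry. In general, $\dif\PP/\dif\PP^0$ is proportional to
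\[
\exp\Big(-\Psi(\xi_0)-\int_0^T\sum_i\lambda_i(x_t)\,\dif t\Big)\prod_{(t,i)}\lambda_i(x_{t-}),
\]
where the product runs over the times and coordinates of the switches. Since $s^+=(s+|s|)/2$, the exponent equals
\[
-\frac{\Psi(\xi_0)+\Psi(\xi_T)}2-\int_0^T\sum_i\Big(\frac{|\partial_i\Psi(\xi_t)|}2+\rho\Big)\dif t,
\]
which is unchanged by the reversal. A switch from $v_i$ to $-v_i$ becomes again a switch from $v_i$ to $-v_i$ at the same position, so the product is unchanged as well.
\end{proof}

For $a,b\ge0$ let
\[
\Phi(a,b)=a\log(a/b)-a+b=\sup_{u\in\RR}\{au-b(e^u-1)\}\in[0,\infty].
\]
For a probability measure $\nu=f\Pi_B$, define
\[
\mathcal D(\nu)=\sum_i\int\lambda_i\,\Phi(f,f\circ F_i)\,\dif\Pi_B,\qquad
\mathcal I(\nu)=\sum_i\int\Phi(f,f\circ F_i)\,\dif\Pi_B .
\]
The functional $\mathcal I$ is convex, and $\rho\,\mathcal I\le\mathcal D$. The next lemma is the usual entropy dissipation inequality. We prove it by time reversal, in the spirit of \citet{FJ}, so that no regularity of the densities is needed.

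\begin{lem}\label{lem:production}
For every $T>0$ we have $\int_0^T\mathcal D(\mu_t)\,\dif t\le H_0-H_T$.
\end{lem}

\begin{proof}
Let $f_t$ be a jointly measurable density of $\mu_t$ with respect to $\Pi_B$. Put $\PP_\mu=f_0(x_0)\PP$ and $\QQ=f_T(x_T)\PP$. Then $H(\PP_\mu|\QQ)=H_0-H_T$. For bounded measurable functions $u_i(t,x)$, set
\[
J=\sum_{(t,i)}u_i(t,x_{t-})-\sum_i\int_0^T\lambda_i(F_ix_t)\big(e^{u_i(t,F_ix_t)}-1\big)\dif t,
\]
where the first sum runs over the switches. By Lemma~\ref{lem:reversal}, the reversed path is a confined Zig-Zag process under $\QQ$. Its $i$-th switching rate is $\lambda_i(\xi_t,-v_t)=\lambda_i(F_ix_t)$, and $x_{t-}=F_ix_t$ at a switch of the $i$-th coordinate. Thus $e^J$ is the terminal value of an exponential martingale of the reversed process, and $\EE_\QQ[e^J]=1$. The entropy inequality and the invariance of $\Pi_B$ under $F_i$ give
\[
H_0-H_T\ge\EE_\mu[J]=\sum_i\int_0^T\!\!\int\lambda_i\big\{f_t\,u_i-(f_t\circ F_i)(e^{u_i}-1)\big\}\dif\Pi_B\,\dif t .
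\]
Take for $u_i$ the function $\log(f_t/f_t\circ F_i)$ truncated to $[-n,n]$, with $0/0=1$. The expression in braces is then non-negative and increases to $\Phi(f_t,f_t\circ F_i)$ as $n\to\infty$.
\end{proof}

The dissipation controls the first two moments of the velocity. Write
\[
\bar\lambda_i(\xi)=\lambda_i(x)+\lambda_i(F_ix)=|\partial_i\Psi(\xi)|+2\rho .
\]

\begin{lem}\label{lem:velocity}
Let $(\xi,v)$ have a law $\nu=f\Pi_B$ of finite entropy. Let $q$ be the law of $\xi$ and $S(\xi)=\EE[vv^\top|\xi]$. Then
\begin{equation}\label{eq:det}
H(\nu|\Pi_B)-H(q|\pi_B)-\EE[\log\det S(\xi)]\le\mathcal I(\nu).
\end{equation}
Moreover, for every bounded measurable $y:B\to\RR^d$,
\begin{equation}\label{eq:cs}
\Big(\sum_i\EE[\bar\lambda_iv_iy_i(\xi)]\Big)^2\le2\mathcal D(\nu)\sum_i\EE[\bar\lambda_iy_i(\xi)^2].
\end{equation}
\end{lem}

\begin{proof}
Let $b_i=\EE[v_i|\xi,(v_j)_{j\ne i}]=v_i(f-f\circ F_i)/(f+f\circ F_i)$. Let
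\[
k(b)=\tfrac12(1+b)\log(1+b)+\tfrac12(1-b)\log(1-b)\ge0
\]
be the entropy of a sign with mean $b$ relative to a uniform sign. Then
\begin{equation}\label{eq:Ib}
\mathcal I(\nu)=\sum_i\EE\Big[b_i\log\frac{1+b_i}{1-b_i}\Big]=\sum_i\EE\big[2k(b_i)-\log(1-b_i^2)\big].
\end{equation}
By the chain rule for the entropy and the convexity of $k$,
\[
H(\nu|\Pi_B)-H(q|\pi_B)=\sum_i\EE\big[k(\EE[v_i|\xi,v_1,\ldots,v_{i-1}])\big]\le\sum_i\EE[k(b_i)].
\]
Given $\xi$, the matrix $S$ is the Gram matrix of $v_1,\ldots,v_d$ in $L^2$. Its determinant is the product over $i$ of the squared distance from $v_i$ to the linear span of $v_1,\ldots,v_{i-1}$. That distance is at least the distance from $v_i$ to the space of all functions of $(v_j)_{j\ne i}$. Therefore $\det S\ge\prod_i\EE[1-b_i^2|\xi]$, and by Jensen's inequality
\[
-\EE[\log\det S]\le-\sum_i\EE[\log(1-b_i^2)].
\]
The last two displays and \eqref{eq:Ib} prove \eqref{eq:det}.

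Next, $\Phi(a,b)\ge(\sqrt a-\sqrt b)^2\ge(a-b)^2/(2(a+b))$. Symmetrising under $F_i$, we obtain
\[
\mathcal D(\nu)\ge\sum_i\int\frac{\bar\lambda_i}2\,b_i^2\,\frac{f+f\circ F_i}2\,\dif\Pi_B=\frac12\sum_i\EE[\bar\lambda_ib_i^2].
\]
Since $\EE[\bar\lambda_iv_iy_i]=\EE[\bar\lambda_ib_iy_i]$, the Cauchy--Schwarz inequality gives \eqref{eq:cs}.
\end{proof}

The last lemma is a form of the classical tensor power trick.

\begin{lem}\label{lem:tensor}
For any probability density $\omega$ on $[0,T]$,
\[
\liminf_{n\to\infty}\frac1nH\Big(\int_0^T\omega(t)\,\mu_t^{\otimes n}\,\dif t\,\Big|\,\Pi_B^{\otimes n}\Big)\ge\int_0^T\omega(t)H_t\,\dif t\ge H_T .
\]
\end{lem}

\begin{proof}
Since $E$ is compact, there is a sequence $(h_j)$ which is dense in $\{h\in C(E):\Pi_B(e^h)=1\}$, and $H_t=\sup_j\mu_t(h_j)$ by the Donsker--Varadhan formula. Fix $p\in\mathbb N$ and apply the entropy inequality to
\[
h(x^1,\ldots,x^n)=\log\Big(\frac1p\sum_{j=1}^p\exp\sum_{l=1}^nh_j(x^l)\Big).
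\]
We have $\Pi_B^{\otimes n}(e^h)=1$, and $h\ge\sum_lh_j(x^l)-\log p$ for each $j\le p$. The entropy in the statement is therefore at least
\[
n\int_0^T\omega(t)\max_{j\le p}\mu_t(h_j)\,\dif t-\log p .
\]
Divide by $n$, let $n\to\infty$, and then let $p\to\infty$ by monotone convergence.
\end{proof}

\subsection{A time-averaged transport inequality}

Fix $T>0$ and put $\omega(t)=30t^2(T-t)^2/T^5$. This is a probability density on $[0,T]$ which vanishes at both ends and satisfies
\begin{equation}\label{eq:omega}
\omega\le2/T,\qquad(\omega')^2/\omega\le120/T^3 .
\end{equation}
Let $\bar\mu=\int_0^T\omega(t)\mu_t\,\dif t$, and let $\bar q$ be its position marginal. Both have finite entropy by convexity. Let $q'$ be any probability measure on $B$ with $H(q'|\pi_B)<\infty$.

We use the following facts from \citet{Brenier} and \citet[Theorem 4.4]{McCann}. There is a convex function $\varphi:\RR^d\to\RR$, with $\nabla\varphi\in B$ almost everywhere, such that $\zeta=\nabla\varphi$ is the optimal transport map from $\bar q$ to $q'$ for the quadratic cost. If $A$ is the Alexandrov Hessian of $\varphi$, then the Lebesgue densities satisfy
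\begin{equation}\label{eq:MA}
\bar q(\xi)=q'(\zeta(\xi))\det A(\xi)\qquad\text{for $\bar q$-almost every $\xi$.}
\end{equation}
Set $w(\xi)=\xi-\zeta(\xi)$ and
\begin{gather*}
W^2=\int\|w\|^2\dif\bar q,\qquad M^2=\sum_i\int\bar\lambda_iw_i^2\,\dif\bar q,\qquad\Delta=H_0-H_T,\\
\beta=\int\big\{\Psi(\zeta)-\Psi(\xi)-\langle\nabla\Psi(\xi),\zeta-\xi\rangle\big\}\,\bar q(\dif\xi).
\end{gather*}

\begin{prop}\label{prop:key}
With this notation,
\begin{equation}\label{eq:key}
H(\bar\mu|\Pi_B)-H(q'|\pi_B)+\beta\le\frac{2\Delta}{\rho T}+\Big(\frac{120\Delta}{\rho T^3}\Big)^{1/2}W+\Big(\frac{4\Delta}T\Big)^{1/2}M .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi^n$ be the convolution of $\varphi$ with a standard mollifier of radius $1/n$. It is smooth and convex, and $\nabla\varphi^n\in B$ because $B$ is convex. Almost everywhere, $\nabla\varphi^n\to\zeta$ and $\nabla^2\varphi^n\to A$. Put $w^n=\xi-\nabla\varphi^n$ and $h(x)=\langle v,w^n(\xi)\rangle$. Since $2v_i\lambda_i=\partial_i\Psi+v_i\bar\lambda_i$,
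\[
Lh=d-\langle v,\nabla^2\varphi^nv\rangle-\langle\nabla\Psi,w^n\rangle-\sum_i\bar\lambda_iv_iw^n_i .
\]
A reflection at $\xi_i=R$ changes $h$ by $-2(R-\partial_i\varphi^n)\le0$, and a reflection at $\xi_i=-R$ changes it by $-2(R+\partial_i\varphi^n)\le0$. Dynkin's formula for $\omega(t)h(x_t)$ therefore gives $\int_0^T\{\omega'\mu_t(h)+\omega\mu_t(Lh)\}\dif t\ge0$, that is,
\begin{multline*}
\bar\mu\big(\langle v,\nabla^2\varphi^nv\rangle-d+\langle\nabla\Psi,w^n\rangle\big)\\
\le\int_0^T\omega'(t)\,\mu_t(\langle v,w^n\rangle)\,\dif t-\int_0^T\omega(t)\sum_i\mu_t(\bar\lambda_iv_iw^n_i)\,\dif t .
\end{multline*}
All the measures are absolutely continuous. We let $n\to\infty$, using Fatou's lemma for the non-negative Hessian term and bounded convergence for the others. With $\bar S(\xi)=\EE_{\bar\mu}[vv^\top|\xi]$, we obtain
\begin{multline}\label{eq:virial}
\int\big\{\tr(A\bar S)-d+\langle\nabla\Psi,w\rangle\big\}\dif\bar q\\
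\le\int_0^T\omega'(t)\,\mu_t(\langle v,w\rangle)\,\dif t-\int_0^T\omega(t)\sum_i\mu_t(\bar\lambda_iv_iw_i)\,\dif t .
\end{multline}

We first bound the right-hand side. Taking $y_i=w_i/\bar\lambda_i$ in \eqref{eq:cs} gives $\mu_t(\langle v,w\rangle)^2\le\rho^{-1}\mathcal D(\mu_t)\mu_t(\|w\|^2)$. By the Cauchy--Schwarz inequality in time, \eqref{eq:omega} and Lemma~\ref{lem:production}, the first term is at most
\[
\Big(\int_0^T\frac{(\omega')^2}{\rho\,\omega}\mathcal D(\mu_t)\,\dif t\Big)^{1/2}W\le\Big(\frac{120\Delta}{\rho T^3}\Big)^{1/2}W .
\]
Taking $y=w$ in \eqref{eq:cs} shows in the same way that the second term is at most $(4\Delta/T)^{1/2}M$.

For the left-hand side, the inequality $s-1\ge\log s$, applied to the eigenvalues of $A^{1/2}\bar SA^{1/2}$, gives $\tr(A\bar S)-d\ge\log\det A+\log\det\bar S$. By \eqref{eq:MA},
\[
\log\det A(\xi)=\log\frac{\dif\bar q}{\dif\pi_B}(\xi)-\log\frac{\dif q'}{\dif\pi_B}(\zeta)+\Psi(\zeta)-\Psi(\xi),
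\]
and each term is $\bar q$-integrable. The left-hand side of \eqref{eq:virial} is thus at least
\[
H(\bar q|\pi_B)-H(q'|\pi_B)+\beta+\int\log\det\bar S\,\dif\bar q
\ \ge\ H(\bar\mu|\Pi_B)-H(q'|\pi_B)+\beta-\mathcal I(\bar\mu),
\]
where we used \eqref{eq:det}. Finally, by convexity, $\mathcal I(\bar\mu)\le\rho^{-1}\int_0^T\omega(t)\mathcal D(\mu_t)\,\dif t\le2\Delta/(\rho T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}

\begin{proof}
Apply Proposition~\ref{prop:key} with $q'=\pi_B$ and $T=\tau$. Strong convexity and the co-coercivity of the gradient \citep[Theorem 2.1.5]{Nesterov} give
\[
W^2\le2\kappa\beta,\qquad\int\|\nabla\Psi(\xi)-\nabla\Psi(\zeta)\|^2\,\bar q(\dif\xi)\le2\beta .
\]
We have $|w_i|\le2R$ and
\[
\bar\lambda_i(\xi)\le G+2\rho+(|\partial_i\Psi(\zeta)|-G)^++|\partial_i\Psi(\xi)-\partial_i\Psi(\zeta)| .
\]
Since $\zeta$ has law $\pi_B$ and $R\le\tau$, it follows that
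\[
M^2\le(G+2\rho)W^2+4R^2\eta+2R\sqrt{2\beta}\,W\le4\tau(\beta+R\eta).
\]
Also $\rho\tau\ge1$ and $\tau^2\ge(\rho^{-1}+\kappa\rho)^2\ge4\kappa$. Hence \eqref{eq:key} yields
\begin{align*}
H(\bar\mu|\Pi_B)+\beta&\le2\Delta+\sqrt{60\Delta\beta}+4\sqrt{\Delta(\beta+R\eta)}\\
&\le2\Delta+\Big(30\Delta+\frac\beta2\Big)+\Big(8\Delta+\frac{\beta+R\eta}2\Big),
\end{align*}
and so
\begin{equation}\label{eq:averaged}
H(\bar\mu|\Pi_B)\le40(H_0-H_\tau)+R\eta/2 .
\end{equation}

Now $n$ independent copies of the process form the confined sampler on the cube $B^n\subset\RR^{nd}$ for the potential $\Psi(\xi^1)+\cdots+\Psi(\xi^n)$. The parameters $\kappa,R,\rho,G$ and $\tau$ are unchanged, while $\eta$ and $H_t$ are multiplied by $n$. We apply \eqref{eq:averaged} to this process, divide by $n$ and use Lemma~\ref{lem:tensor}. The result is
\[
H_\tau\le40(H_0-H_\tau)+R\eta/2 .
\]
Since $\mu$ was arbitrary, iteration gives $H_{j\tau}\le(40/41)^jH_0+R\eta/2$ for all $j\in\mathbb N$. The theorem follows because $H_t$ is non-increasing.
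\end{proof}

\subsection{Proof of Theorem \ref{thm:lsi}}\label{app:lsi}

\begin{proof}
Let $T=\tau$. Let $(q_s)_{s\ge0}$ be the Wasserstein gradient flow of $H(\cdot|\pi_B)$ started from $\bar q$, which is the law of the Langevin diffusion reflected in $B$. The function $s\mapsto H(q_s|\pi_B)$ is absolutely continuous, and for almost every $s$ its rate of decrease equals both the squared Wasserstein speed of $q_s$ and the integral in \eqref{eq:lsi} with $q=q_s$ \citep[Chapters 10 and 11]{AGS}. Choose $q'=q_1$, and put
\[
\Gamma=H(\bar q|\pi_B)-H(q'|\pi_B),\qquad\Gamma_v=H(\bar\mu|\Pi_B)-H(\bar q|\pi_B)\ge0 .
\]
As in \citet{OV}, the Cauchy--Schwarz inequality and \eqref{eq:lsi} give
\[
W^2\le\Gamma,\qquad\Gamma\ge(1-e^{-2/\kappa})H(\bar q|\pi_B)\ge\frac{H(\bar q|\pi_B)}{2\kappa}.
\]
The assumptions on $\Psi$ give $\beta\ge-W^2/2\ge-\Gamma/2$ and $M^2\le(G+2\rho)W^2\le2\tau\Gamma/\kappa$. Since $\rho\tau\ge\kappa$ and $\tau\ge2$, inequality \eqref{eq:key} implies
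\[
\Gamma_v+\frac\Gamma2\le\frac{2\Delta}\kappa+(\sqrt{30}+\sqrt8)\sqrt{\frac{\Delta\Gamma}\kappa}\le\frac{71\Delta}\kappa+\frac\Gamma4 .
\]
Therefore $H(\bar\mu|\Pi_B)\le\Gamma_v+2\kappa\Gamma\le568\Delta$. All the assumptions, including \eqref{eq:lsi}, hold for products with the same constants. Lemma~\ref{lem:tensor} then gives $H_\tau\le568(H_0-H_\tau)$, and we iterate as before.
\end{proof}

\section{The mixing time of the confined sampler}\label{app:confined}

\subsection{Some preliminary results}

Under \eqref{eq:A} we have, for $s\ge0$ and each $i$,
\begin{equation}\label{eq:tails}
\pi(|\xi_i-m_i|>s)\le2e^{-s^2/(2\kappa)},\qquad\pi(|\partial_i\Psi|>s)\le2e^{-s^2/2},\qquad\pi\big((\partial_i\Psi)^2\big)\le1 .
\end{equation}
The first bound is Gaussian concentration for strongly log-concave measures \citep[Chapter 5]{BGL}. For the second, integrating $e^{-\Psi(\xi+ue_i)}\ge e^{-\Psi(\xi)-u\partial_i\Psi(\xi)-u^2/2}$ over $\xi$ gives $\pi(e^{-u\partial_i\Psi})\le e^{u^2/2}$ for all $u\in\RR$. The third follows by integration by parts.

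The next lemma reduces a deterministic start to a start of finite entropy. It does not use convexity.

\begin{lem}\label{lem:start}
Let $\Lambda$ be an upper bound for all the rates $\lambda_i$ on $E$. Let $\varepsilon\in(0,1]$ and $t_0=\rho^{-1}\log(2d/\varepsilon)$. For every $x\in E$ there is a probability measure $\mu$ such that
\[
\|P^B_{t_0}(x,\cdot)-\mu\|_\TV\le\varepsilon/2,\qquad H(\mu|\Pi_B)\le1+3d\Lambda(t_0+2R).
\]
\end{lem}

\begin{proof}
Let $\mathcal A$ be the event that every coordinate switches at least once before $t_0$. Its complement has probability at most $de^{-\rho t_0}=\varepsilon/2$. Let $\mu$ be the law of $x_{t_0}$ given $\mathcal A$. The first claim is then clear.

The law of the path has density at most $e^{d\Lambda t_0}$ with respect to that of the reflected process in which all rates equal $\Lambda$. In the latter process the coordinates are independent, and each is obtained by folding onto $[-R,R]$ a unit speed motion $y_t$ on $\RR$ which changes direction at rate $\Lambda$. On the event that there are $j\ge1$ changes, their ordered times have density $\Lambda^je^{-\Lambda t_0}$, and $y_{t_0}$ is an affine function of the last time with slope $\pm2$. So the law of $y_{t_0}$, restricted to the event of at least one change, has density at most
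\[
\frac12\sum_{j\ge1}\Lambda^je^{-\Lambda t_0}\frac{t_0^{j-1}}{(j-1)!}=\frac\Lambda2 .
\]
A point of $(-R,R)$ has at most $t_0/R+2$ preimages under the folding within the range of $y_{t_0}$. On this event, therefore, $(\xi_{i,t_0},v_{i,t_0})$ has density at most $2\Lambda(t_0+2R)$ with respect to the uniform distribution on $[-R,R]\times\{-1,+1\}$. Finally $|\partial_i\Psi|\le\Lambda$ on $B$, so the uniform distribution on $E$ has density at most $e^{2Rd\Lambda}$ with respect to $\Pi_B$. Altogether,
\[
\frac{\dif\mu}{\dif\Pi_B}\le2e^{d\Lambda(t_0+2R)}\big(2\Lambda(t_0+2R)\big)^d\le2e^{3d\Lambda(t_0+2R)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tv}}

\begin{proof}
Since $\pi_B\le2\pi$, the second bound in \eqref{eq:tails} gives
\[
\eta\le4d\int_G^\infty e^{-s^2/2}\dif s\le6de^{-G^2/2}.
\]
With $G=4\sqrt\ell$ we get $R\eta\le\varepsilon^2/4$. By the third bound, some point of $B$ satisfies $\|\nabla\Psi\|^2\le2d$. As $\nabla\Psi$ is $1$-Lipschitz, we may take $\Lambda=5R\sqrt d$ in Lemma~\ref{lem:start}. The measure $\mu$ of that lemma then satisfies $H(\mu|\Pi_B)\le e^{C'\ell}$ with $C'$ universal. By Theorem~\ref{thm:entropy}, $H(\mu P^B_s|\Pi_B)\le\varepsilon^2/2$ as soon as $s\ge C''\tau\ell$, with $C''$ universal. Pinsker's inequality gives $\|\mu P^B_s-\Pi_B\|_\TV\le\varepsilon/2$, and hence $\|P^B_{t_0+s}(x,\cdot)-\Pi_B\|_\TV\le\varepsilon$. It remains to note that $t_0\le2\ell/\rho$ and $\tau\le\rho^{-1}+5\kappa\sqrt\ell+R\sqrt\kappa$.
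\end{proof}

\subsection{Proofs of Corollaries \ref{cor:main} and \ref{cor:cost}}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:centre} and \eqref{eq:tails}, $\pi(B^c)\le2de^{-R^2/(8\kappa)}=\varepsilon$. Theorem~\ref{thm:tv} applies, with $\ell=O(\log(\kappa d/\varepsilon))$ and $\rho^{-1}+R\sqrt\kappa=O(\kappa\sqrt\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
(i) We have $\|m\|^2\le\pi(\|\xi\|^2)\le\kappa\,\pi(\langle\xi,\nabla\Psi\rangle)=\kappa d$. The mean of the rotated target is $Om$, which is uniform on a sphere of radius $\|m\|$. The standard bound for spherical caps gives $\PP(|(Om)_i|>R/2)\le2e^{-R^2/(8\kappa)}=\varepsilon/d$.

(ii) Normalise $\Psi(0)=0$, so that $\|\xi\|^2/(2\kappa)\le\Psi\le\|\xi\|^2/2$ and $\|\nabla\Psi\|^2\le2\Psi$. Then
\[
H_0\le-d\log2+\frac d6+\frac d2\log(7\kappa)\le\frac d2\log(e\kappa).
\]
By convexity $\Psi(\xi/2)\le\Psi(\xi)/2$, and a change of variables gives $\pi_B(e^{\Psi/2})\le2^d$. The entropy inequality then yields $\EE[\Psi(\xi_t)]\le2H_0+2d\log2\le d\log(4e\kappa)$. Consequently
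\begin{equation}\label{eq:force}
\sum_i\EE|\partial_i\Psi(\xi_t)|\le d\sqrt{2\log(4e\kappa)}\qquad(t\ge0),
\end{equation}
and the expected number of switches is at most $dT_*(1+\sqrt{2\log(4e\kappa)})$. Between two reflections of a coordinate, either that coordinate switches or a time $2R$ elapses. So the number of reflections exceeds the number of switches by at most $d(1+T_*/(2R))$.

For the simulation we use the windowed thinning of \citet{LLwindow}. Evaluate all $d$ partial derivatives at each multiple $s$ of $d^{-1/4}$. Until the next such time, $\|\xi_t-\xi_s\|\le d^{1/4}$ and hence $\lambda_i(x_t)\le|\partial_i\Psi(\xi_s)|+d^{1/4}+1$. Thinning against this bound costs one partial derivative per proposal. By \eqref{eq:force}, the expected total is $O(T_*(d^{5/4}+d\sqrt{\log(4e\kappa)}))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kappa}}

The example is the oblique Gaussian used for the same purpose by \citet{LLrenyi}.

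\begin{proof}
Let $\Psi(\xi)=(\xi_1-\xi_2)^2/4+(\xi_1+\xi_2)^2/(4\kappa)+\sum_{i\ge3}\xi_i^2/2$ and $h(\xi)=\tanh((\xi_1+\xi_2)/\sqrt\kappa)$. By symmetry $\Pi_B(h)=0$. Let $\mu$ be $\Pi_B$ conditioned on $\{h>0\}$. Then $H_0=\log2$ and $\mu_t\le2\Pi_B\le4\Pi$. Moreover $\mu(h)\ge c_0$ for a universal $c_0>0$, because $(\xi_1+\xi_2)/\sqrt\kappa\sim\mathcal N(0,2)$ under $\pi$.

For $i=1,2$, the variable $\partial_i\Psi$ is centred normal under $\pi$ with variance in $[1/2,1]$. Since $\rho\ge1/\kappa$, this gives $\mu_t(1/\bar\lambda_i)\le C\log(2\kappa)$. We apply \eqref{eq:cs} with $y_i=\partial_ih/\bar\lambda_i$, and then Lemma~\ref{lem:production}, to get
\[
|\mu_t(h)-\mu(h)|\le\int_0^t|\mu_s(\langle v,\nabla h\rangle)|\,\dif s\le C'\sqrt{t\log(2\kappa)/\kappa}.
\]
Thus $\mu_t(h)\ge c_0/2$ for $t\le c\kappa/\log(2\kappa)$ if $c$ is small. Then $\|\mu_t-\Pi_B\|_\TV\ge c_0/4$, and the same lower bound holds for the supremum over initial states.
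\end{proof}

\section{The mixing time of the free sampler}\label{app:free}

\subsection{Proof of Theorem \ref{thm:lattice}}

Here all constants depend only on $\kappa$, $\rho$ and $g$. Since $\nabla\Psi(0)=0$, we can write $\nabla\Psi(\xi)=Q\xi$ with $Q=\int_0^1\nabla^2\Psi(s\xi)\,\dif s$. We have $\|I_d-Q\|\le1-1/\kappa$, and the $(j,k)$ entry of $(I_d-Q)^n$ vanishes for $n<\dist(j,k)$. The Neumann series for $Q^{-1}$ therefore gives the familiar decay estimate \citep[see][]{DMS}
\begin{equation}\label{eq:inverse}
|\xi_j|\le\kappa\sum_ke^{-\dist(j,k)/\kappa}|\partial_k\Psi(\xi)| .
\end{equation}
Set $C_1=\kappa\sum_{r\ge0}g(r)e^{-r/(2\kappa)}$, which is finite and at least $\kappa$. By \eqref{eq:tails} and \eqref{eq:inverse},
\begin{equation}\label{eq:mean}
\pi(|\xi_j|)\le C_1\qquad(j=1,\ldots,d).
\end{equation}

The following exit estimate uses a localised version of the Lyapunov function of \citet{BRZ}.

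\begin{lem}\label{lem:exit}
There is a constant $C$ such that, for $x=(\xi,v)$, $R>\|\xi\|_\infty$ and $T>0$,
\[
\PP_x(\sigma_R\le T)\le d(1+T)\exp\Big(C(1+\|\xi\|_\infty^2+R)-\frac{R^2}{20\kappa}\Big).
\]
\end{lem}

\begin{proof}
Fix a vertex $i$. All sums below run over its connected component. Let $\theta=1/(2g(1)C_1)$, $a_j=e^{-\theta\dist(i,j)}$ and $\|y\|_a=\sum_ja_j|y_j|$. Since $\theta\le1/(2\kappa)$, we have $a_j\le a_ke^{\dist(j,k)/(2\kappa)}$, and \eqref{eq:inverse} gives
\begin{equation}\label{eq:l1}
\|\xi\|_a\le C_1\|\nabla\Psi(\xi)\|_a .
\end{equation}
Define the local energy
\[
\mathcal E(\xi)=\int_0^1\sum_ja_j\xi_j\,\partial_j\Psi(s\xi)\,\dif s=\int_0^1(1-s)\sum_{j,k}a_j\xi_j\xi_k\,\partial_j\partial_k\Psi(s\xi)\,\dif s .
\]
In the variables $\sqrt{a_j}\,\xi_j$, the last quadratic form has the matrix $(\sqrt{a_j/a_k}\,\partial_j\partial_k\Psi)$. Its difference from $\nabla^2\Psi$ has at most $g(1)$ non-zero entries in each row and column, each of size at most $\theta$. The difference thus has norm at most $\theta g(1)\le1/(2\kappa)$, and so
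\begin{equation}\label{eq:energy}
\frac1{4\kappa}\sum_ja_j\xi_j^2\le\mathcal E(\xi)\le\sum_ja_j\xi_j^2 .
\end{equation}
Differentiating the first expression for $\mathcal E$, and using $\partial_k\Psi(\xi)=\int_0^1\frac{\dif}{\dif s}\{s\,\partial_k\Psi(s\xi)\}\dif s$, we find
\[
\partial_k\mathcal E(\xi)-a_k\partial_k\Psi(\xi)=\int_0^1s\sum_j(a_j-a_k)\xi_j\,\partial_j\partial_k\Psi(s\xi)\,\dif s .
\]
For neighbours $j,k$ we have $|a_j-a_k|\le2\theta a_j$. Together with \eqref{eq:l1}, this gives
\begin{equation}\label{eq:flux}
\sum_k|\partial_k\mathcal E-a_k\partial_k\Psi|\le\theta g(1)\|\xi\|_a\le\tfrac12\|\nabla\Psi\|_a .
\end{equation}

Put $s_j=v_j\partial_j\Psi(\xi)$ and $V(x)=\mathcal E(\xi)/5+\frac12\sum_ja_j\tanh s_j$. A switch of the $j$-th coordinate changes $V$ by $-a_j\tanh s_j$, and $|\langle v,\nabla s_j\rangle|\le g(1)$. By \eqref{eq:flux},
\[
e^{-V}Le^V\le\frac{\|\nabla\Psi\|_a}{10}+\sum_j\Big\{\frac{a_js_j}5+\frac{g(1)a_j}2+(s_j^++\rho)\big(e^{-a_j\tanh s_j}-1\big)\Big\}.
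\]
For $a\in[0,1]$ and $s\in\RR$ we have $\rho(e^{-a\tanh s}-1)\le2a$ and
\[
\frac{as}5+s^+\big(e^{-a\tanh s}-1\big)\le-\frac{a|s|}5+\frac{2a}5 .
\]
The last inequality is immediate for $s\le1$, and for $s\ge1$ it follows from $e^{-a\tanh s}-1\le-2a/5$. Hence, with $C_2=(3+g(1))\sum_{r\ge0}g(r)e^{-\theta r}$,
\[
Le^V\le\big(C_2-\|\nabla\Psi\|_a/10\big)e^V .
\]
If $\xi\in B$ and the right-hand side is positive, then $\|\xi\|_a\le10C_1C_2$ by \eqref{eq:l1}, and $\mathcal E(\xi)\le10C_1C_2R$ by \eqref{eq:energy}. Therefore $Le^V\le C_2\exp(C_2+2C_1C_2R)$ on $B$.

By \eqref{eq:energy}, $V\ge R^2/(20\kappa)-C_2$ when $|\xi_i|=R$, and $V(x)\le C_2(1+\|\xi\|_\infty^2)$. Dynkin's formula at time $\sigma_R\wedge T$ now gives
\[
e^{R^2/(20\kappa)-C_2}\,\PP_x(\sigma_R\le T,\ |\xi_{i,\sigma_R}|=R)\le e^{C_2(1+\|\xi\|_\infty^2)}+TC_2e^{C_2+2C_1C_2R}.
\]
Summing over $i$ completes the proof.
\end{proof}

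\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Choose $j$ with $|\xi_j|=\|\xi\|_\infty$. For $t\le\|\xi\|_\infty-2C_1$, the $j$-th coordinate of the process has modulus at least $2C_1$. By \eqref{eq:mean} this event has probability at most $1/2$ under $\pi$, which proves the lower bound.

For the upper bound let $R=C_3(\|\xi\|_\infty+\sqrt\ell)$. If $C_3$ is large, then $\pi(B^c)\le\varepsilon/3$ by \eqref{eq:tails} and \eqref{eq:mean}. The time $T=T_R(\varepsilon/3)$ of Theorem~\ref{thm:tv} satisfies
\[
T\le CR(\ell+\log C_3)\le2CR^3,
\]
where $C$ does not depend on $C_3$. By Lemma~\ref{lem:exit}, $\PP_x(\sigma_R\le T)\le\varepsilon/3$ if $C_3$ is large. Then \eqref{eq:free} gives $t_{\rm mix}(x,\varepsilon)\le T$.

On $B$ all rates are at most $\Lambda=g(1)R+1$, because $\nabla\Psi(\xi)=Q\xi$. Propose switches at rate $\Lambda$ for each coordinate and accept them with probability $\min\{1,\lambda_i/\Lambda\}$. This simulation agrees with both samplers until $\sigma_R$, so the error bound above applies to its output at time $T$. The expected number of proposals is $d\Lambda T$, which is $O(d\ell^2)$ when $\xi=0$.
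\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}

\begin{proof}
For a parent $j$ and a child $k$ we have $2|\xi_j\xi_k|\le N^{-1/2}\xi_j^2+N^{1/2}\xi_k^2$. Summing over the edges shows that the adjacency matrix has norm at most $2\sqrt N$. Hence $\|\nabla^2\Psi-I_d\|\le24/\sqrt N\le\delta$.

Construct the process from independent Poisson measures $\mathsf N^{i,+}$ and $\mathsf N^{i,-}$ on $\RR_+^2$ with unit intensity: when $v_{i,t-}=\pm1$, an atom $(t,z)$ of $\mathsf N^{i,\pm}$ causes a switch if $z\le\lambda_i(x_{t-})$. Define a comparison process $U^i$ with $U^i_0=1$. It is set to $-1$ at the atoms of $\mathsf N^{i,+}$ with $z\le\rho$, and to $+1$ at the atoms of $\mathsf N^{i,-}$ with $z\le30+\rho$. The processes $U^i$ are independent. By inspecting the atoms we see that
\begin{equation}\label{eq:compare}
\partial_i\Psi(\xi_s)\le-30\ \text{ for all }s\le t\quad\Longrightarrow\quad v_{i,s}\ge U^i_s\ \text{ for all }s\le t .
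\end{equation}

Let $O^i_t$ be the time spent by $U^i$ at $-1$ up to time $t$. Call the vertex $i$ \emph{regular} if $O^i_t\le(30+t)/16$ for all $t\ge0$. The process $\frac12(3-U^i_t)\exp(16O^i_t-t)$ is a supermartingale started from $1$. Indeed, its drift is a positive multiple of $\rho-1$ in the state $+1$, and of $30-(30+\rho)$ in the state $-1$. By the maximal inequality, $i$ is regular with probability at least $1-e^{-30}$.

The leaves have height $0$ and are all declared \emph{good}. A vertex of height $k\ge1$ is good if it is regular and at most $N/6$ of its children are not good. This property depends only on the Poisson measures in the subtree of the vertex. Let $p_k$ be the probability that a vertex of height $k$ is not good. If $p_{k-1}\le1/12$, then Chebyshev's inequality gives
\[
p_k\le e^{-30}+\frac{N/12}{(N/12)^2}=e^{-30}+\frac{12}N\le\frac1{12}.
\]
So the root is good with probability at least $11/12$.

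Write $u=30+t$ and $u_k=30(5/4)^k$. Since the speeds equal one, $\|\xi_t\|_\infty\le u$. We claim that every good vertex $i$ of height $k$ satisfies
\begin{equation}\label{eq:cascade}
\xi_{i,t}\ge\tfrac78u\qquad\text{whenever }30\le u\le u_k .
\end{equation}
For $k=0$ this concerns only $t=0$. Suppose that it holds at height $k-1$, and let $u\le u_k$. A good child $j$ of $i$ then satisfies $\xi_{j,t}\ge u/2$. This is clear if $u\le u_{k-1}$, and otherwise
\[
\xi_{j,t}\ge\tfrac78u_{k-1}-(u_k-u_{k-1})=u_k/2 .
\]
The average of $\xi_{j,t}$ over all children of $i$ is therefore at least $\frac56\cdot\frac u2-\frac u6=\frac u4$. Allowing also for the parent of $i$, we obtain
\[
\partial_i\Psi(\xi_t)\le u-12\cdot\frac u4+\frac{12}Nu\le-u\le-30 .
\]
By \eqref{eq:compare} and regularity, $\xi_{i,t}\ge u-2O^i_t\ge\frac78u$. This proves \eqref{eq:cascade}.

At time $t^*=u_K-30$ the root coordinate thus exceeds $26$ with probability at least $11/12$. Under $\pi$ it is centred with variance at most $2$, so the same event has probability at most $2/26^2$. The total variation distance at time $t^*$, and hence at all earlier times, is at least $0.9$. Finally $d\le N^{K+1}$, so that $t^*\ge6(5/4)^K\ge d^\alpha$.
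\end{proof}

\subsection{Proof of Proposition \ref{prop:mode}}

\begin{proof}
Let $n=d-1$ and
\[
\Psi(\xi)=\frac{\|\xi\|^2}2-\frac\delta3\sin\Big(\frac{\xi_1}{\sqrt n}\Big)\sum_{i=2}^d(1-\cos\xi_i).
\]
Then $\nabla\Psi(0)=0$. The diagonal part of $\nabla^2\Psi-I_d$ has norm at most $2\delta/3$. The remaining entries lie in the first row and column and have size at most $\delta/(3\sqrt n)$, so they contribute at most $\delta/3$ to the norm.

Under $\pi$, the variable $\xi_1/\sqrt n$ has density proportional to $e^{-nh(s)}$, where
\[
h(s)=\frac{s^2}2-\log\int_\RR\exp\Big(-\frac{y^2}2+\frac\delta3\sin(s)(1-\cos y)\Big)\dif y .
\]
The function $h$ is smooth, does not depend on $n$, and differs from $s^2/2$ by a bounded function. Since $h'(0)<0$, there is $c>0$ such that $\min_{|s|\le2c}h(s)>\inf h$. By Laplace's method, $\pi(|\xi_1|\le c\sqrt d)\le\pi(|\xi_1|\le2c\sqrt n)\to0$. On the other hand, the process started at the origin satisfies $|\xi_{1,t}|\le c\sqrt d$ at time $t=c\sqrt d$.
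\end{proof}

\begin{thebibliography}{99}

\bibitem[Agrawal et~al.(2025)]{ABKR}
S.~Agrawal, J.~Bierkens, K.~Kamatani, and G.~O. Roberts.
Transient regime of piecewise deterministic Monte Carlo algorithms.
arXiv:2509.16062, 2025.

\bibitem[Ambrosio et~al.(2008)]{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem[Andrieu et~al.(2021)]{ADNR}
C.~Andrieu, A.~Durmus, N.~N\"usken, and J.~Roussel.
Hypocoercivity of piecewise deterministic Markov process-Monte Carlo.
\emph{Ann. Appl. Probab.}, 31:2478--2517, 2021.

\bibitem[Ascolani et~al.(2024)]{ALZ}
F.~Ascolani, H.~Lavenant, and G.~Zanella.
Entropy contraction of the Gibbs sampler under log-concavity.
arXiv:2410.00858, 2024.

\bibitem[Bakry et~al.(2014)]{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
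Springer, 2014.

\bibitem[Bierkens et~al.(2018)]{Restricted}
J.~Bierkens, A.~Bouchard-C\^ot\'e, A.~Doucet, A.~B. Duncan, P.~Fearnhead, T.~Lienart, G.~Roberts, and S.~J. Vollmer.
Piecewise deterministic Markov processes for scalable Monte Carlo on restricted domains.
\emph{Statist. Probab. Lett.}, 136:148--154, 2018.

\bibitem[Bierkens et~al.(2019a)]{BFR}
J.~Bierkens, P.~Fearnhead, and G.~O. Roberts.
The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data.
\emph{Ann. Statist.}, 47:1288--1320, 2019a.

\bibitem[Bierkens et~al.(2019b)]{BRZ}
J.~Bierkens, G.~O. Roberts, and P.-A. Zitt.
Ergodicity of the zigzag process.
\emph{Ann. Appl. Probab.}, 29:2266--2301, 2019b.

\bibitem[Bierkens et~al.(2022)]{BKR}
J.~Bierkens, K.~Kamatani, and G.~O. Roberts.
High-dimensional scaling limits of piecewise deterministic sampling algorithms.
\emph{Ann. Appl. Probab.}, 32:3361--3407, 2022. arXiv:1807.11358.

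\bibitem[Bouchard-C\^ot\'e et~al.(2018)]{BVD}
A.~Bouchard-C\^ot\'e, S.~J. Vollmer, and A.~Doucet.
The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method.
\emph{J. Amer. Statist. Assoc.}, 113:855--867, 2018.

\bibitem[Brenier(1991)]{Brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem[Demko et~al.(1984)]{DMS}
S.~Demko, W.~F. Moss, and P.~W. Smith.
Decay rates for inverses of band matrices.
\emph{Math. Comp.}, 43:491--499, 1984.

\bibitem[Fontbona and Jourdain(2016)]{FJ}
J.~Fontbona and B.~Jourdain.
A trajectorial interpretation of the dissipations of entropy and Fisher information for stochastic differential equations.
\emph{Ann. Probab.}, 44:131--170, 2016.

\bibitem[Li and Lu(2026)]{LiLu}
B.~Li and J.~Lu.
Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics.
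arXiv:2605.25083, 2026.

\bibitem[Lu(2026)]{Lu}
J.~Lu.
A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics.
arXiv:2605.01933, 2026.

\bibitem[Lu and Luo(2026a)]{LLwindow}
J.~Lu and Y.~Luo.
Windowed thinning and query complexity for the bouncy particle and Zigzag samplers.
arXiv:2607.28413, 2026a.

\bibitem[Lu and Luo(2026b)]{LLbps}
J.~Lu and Y.~Luo.
Entropy hypocoercivity and query complexity for the bouncy particle sampler.
arXiv:2610.25354, 2026b.

\bibitem[Lu and Luo(2026c)]{LLrenyi}
J.~Lu and Y.~Luo.
R\'enyi mixing bounds for kinetic samplers via $L^2$ hypocoercivity.
arXiv:2611.03921, 2026c.

\bibitem[Lu and Wang(2022)]{LW}
J.~Lu and L.~Wang.
On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms.
\emph{Ann. Appl. Probab.}, 32:1333--1361, 2022.

\bibitem[McCann(1997)]{McCann}
R.~J. McCann.
A convexity principle for interacting gases.
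\emph{Adv. Math.}, 128:153--179, 1997.

\bibitem[Monmarch\'e and Wang(2026)]{MW}
P.~Monmarch\'e and L.~Wang.
On the entropic convergence for piecewise deterministic samplers: speedup and obstruction.
arXiv:2606.26086, 2026.

\bibitem[Nesterov(2018)]{Nesterov}
Y.~Nesterov.
\emph{Lectures on Convex Optimization}.
Springer, second edition, 2018.

\bibitem[Otto and Villani(2000)]{OV}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality.
\emph{J. Funct. Anal.}, 173:361--400, 2000.

\end{thebibliography}

\end{document}
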